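\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
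\newcommand{\Z}{\mathbb{Z}}
\newcommand{\heart}{\heartsuit}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\tqed}{\hfill$\triangleleft$}

\title{A short proof of unipotent d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the d\'evissage theorem of Burklund and Levy for
stable $\infty$-categories. The required $t$-structure is obtained by sorting
the layers of a filtration. The equivalence on $K$-theory then follows from
localization by a dimension shift, with no appeal to Quillen's d\'evissage or
to Barwick's theorem of the heart.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note we give a short proof of the main theorem of Burklund and Levy
\cite{BL}. They were led to it by the following computation.

\begin{thm}[{\cite[Theorem 1.1]{BL}}]\label{thm:ring}
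Let $R$ be a coconnective $\mathbb{E}_1$-algebra. Suppose that the ring
$\pi_0R$ is left regular coherent, and that the right $\pi_0R$-module
$\tau_{\leq-1}R$ has tor amplitude in $[-\infty,-1]$. Then
$K(\pi_0R)\to K(R)$ is an equivalence of connective spectra, and
$K_{-1}(\pi_0R)=K_{-1}(R)=0$.
\end{thm}

This is the case of perfect modules in their main theorem, which we prove in
full.

\begin{thm}[{\cite[Theorem 1.3]{BL}}]\label{thm:main}
Let $\CC$ and $\DD$ be small, idempotent complete stable categories, and fix a
bounded $t$-structure on $\CC$. Suppose that $F:\CC\to\DD$ is an exact functor
such that
\begin{enumerate}
\item[(A)] $\DD$ is the thick subcategory generated by $F(\CC)$, and
\item[(B)] the restriction $\CC^\heart\to\DD$ of $F$ is fully faithful.
\end{enumerate}
Then $\DD$ has a bounded $t$-structure making $F$ $t$-exact, every map in the
square
\[
\begin{tikzcd}
K(\CC^\heart)\ar[r]\ar[d] & K(\DD^\heart)\ar[d]\\
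K(\CC)\ar[r] & K(\DD)
\end{tikzcd}
\]
of connective spectra is an equivalence, and $K_{-1}(\CC)=K_{-1}(\DD)=0$.
\end{thm}

As in \cite{BL}, an exact functor out of a category with a bounded
$t$-structure is called \emph{unipotent} if it satisfies (A) and (B).

\begin{exm}
If $\cA\subseteq\cB$ are abelian categories as in Quillen's d\'evissage theorem
\cite[Theorem 4]{Qui}, then $D^b(\cA)\to D^b(\cB)$ is unipotent, and the top
row of the square recovers that theorem. The columns of the square are
Barwick's theorem of the heart \cite[Theorem 6.1]{Bar}.
\tqed
\end{exm}

The proof in \cite{BL} takes both of these special cases as input. It puts a
$t$-structure on $\Ind(\DD)$, restricts it to $\DD$ by a spectral sequence
argument, and then verifies Quillen's hypotheses for the hearts. The proof
given here uses neither special case, and has two steps.

First, we sort the layers of an iterated extension of objects $\Sigma^iFa$,
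with $a\in\CC^\heart$, by degree. If two adjacent layers are in the wrong
order, then their attaching map comes from $\CC$, so they can be reordered in
$\CC$. This produces truncations without leaving $\DD$. A reader who grants the
results quoted in \cite{BL} needs only this step and the paragraph in
Section~\ref{sec:classical}.

Second, to each unipotent functor $F$ we attach another unipotent functor $F'$
with
\[
\cof K(F)\simeq\Sigma\cof K(F').
\]
Thus $\cof K(F)$ is an $n$-fold suspension of a connective spectrum for every
$n$, and must be zero.

Both techniques have earlier sources. Sorting goes back to the recognition of
hearts by Beilinson, Bernstein and Deligne \cite[1.3.13--1.3.14]{BBD}, which
essentially covers the first step except for the treatment of retracts; see
also \cite[Lemma 2.11]{MMS}. That a bounded $t$-structure takes care of
retracts is a theorem of Le and Chen \cite{LC}. The filtered objects of the
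second step were used for d\'evissage by Raptis \cite{Rap}. The work closest to
that step is Wei's \cite{Wei}, which uses the same category to shift dimensions
and reproves the theorem of the heart within a general theory of ``fillable''
functors. Efimov \cite{Efi} also constructs $t$-structures from abelian
categories, and by a considerably longer argument extends the $K$-theory
equivalence to a sharp range of negative degrees.

What we add is the observation that the two techniques shorten the whole proof
when the induction is run on (A) and (B) alone. Wei's induction is over
$t$-exact functors, so the $t$-structure on $\DD$ is a hypothesis there, and
one has to be produced on each new target \cite[Proposition 5.7]{Wei}. Here
sorting supplies all of these $t$-structures at once. The functor $F'$
satisfies (A) by definition, and everything else is read off from one pullback
square of mapping spectra.

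Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Once the
$t$-structure exists, the clause about $K_{-1}$ is a theorem of Antieau, Gepner
and Heller \cite{AGH}, whose proof we do not simplify. We recall it in
Section~\ref{sec:complements}, where we also deduce Theorem~\ref{thm:ring}.

\subsection*{Notations and Conventions}
\begin{itemize}
\item Categories are $\infty$-categories, and $t$-structures are indexed
homologically.
\item We write $\Map(x,y)$ for mapping spaces, $\map(x,y)$ for mapping spectra
and $[x,y]$ for their $\pi_0$. Condition (B) is about mapping spaces.
\item Stable categories other than $\Ind(\CC)$ are small. We do not require the
source or target of a unipotent functor to be idempotent complete.
\item A thick subcategory is a full stable subcategory closed under retracts.
Verdier quotients $\EE/\NN$ are taken without idempotent completion. Recall
that $[Y,X]_{\EE/\NN}=\colim\,[Y,X']_\EE$, the colimit being over the maps
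$X\to X'$ with cofiber in $\NN$ \cite[II.2]{Ver}.
\item $K$ is connective $K$-theory and $K^{\nc}$ is nonconnective $K$-theory.
\end{itemize}

\section{The Main Theorem}\label{sec:main}

Fix a unipotent functor $F:\CC\to\DD$. We first construct the $t$-structure on
$\DD$, and learn along the way that $F(\CC)$ generates $\DD$ without the use of
retracts. This lets us present $\DD$ as a Verdier quotient of a category of
filtered objects. Comparing this presentation with the one for $\CC$ gives the
functor $F'$.

\subsection{Sorting}

For classes of objects $\mathcal{X},\mathcal{Y}\subseteq\DD$, let
$\mathcal{X}*\mathcal{Y}$ be the class of objects $d$ which fit in a cofiber
sequence $x\to d\to y$ with $x\in\mathcal{X}$ and $y\in\mathcal{Y}$. The
operation $*$ is associative by the octahedral axiom \cite[1.3.10]{BBD}. Let
$\cA_i$ be the class of objects equivalent to $\Sigma^iFa$ for some
$a\in\CC^\heart$.

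\begin{lem}\label{lem:swap}
If $i<j$, then $\cA_i*\cA_j\subseteq\cA_j*\cA_i$.
\end{lem}

\begin{proof}
An object of $\cA_i*\cA_j$ is the cofiber of a map
$\Sigma^{j-1}Fa\to\Sigma^iFb$ with $a,b\in\CC^\heart$. This map is an element
of $\pi_{j-1-i}\Map(Fa,Fb)$, so by (B) it has the form $Fu$. The object
$c=\cof(u)$ of $\CC$ has homotopy objects only in degrees $i$ and $j$. Now
apply $F$ to the cofiber sequence $\Sigma^j\pi_jc\to c\to\Sigma^i\pi_ic$.
\end{proof}

For $I\subseteq\Z$, let $\DD_I$ be the union of the products
$\cA_{i_1}*\dots*\cA_{i_n}$ with all indices in $I$.

\begin{prop}\label{prop:t}
We have $\DD=\DD_\Z$. The pair $(\DD_{\geq0},\DD_{\leq0})$ is a bounded
$t$-structure on $\DD$ with heart $\DD_{\{0\}}$, and $F$ is $t$-exact.
\end{prop}

\begin{proof}
The class $\DD_\Z$ is closed under shifts and extensions, so it is a stable
subcategory. Postnikov towers in $\CC$ are finite, so $F$ carries $\CC$,
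$\CC_{\geq0}$ and $\CC_{\leq0}$ into $\DD_\Z$, $\DD_{\geq0}$ and $\DD_{\leq0}$
respectively. By (B) we have $[\cA_i,\cA_j]=0$ for $i>j$, and hence
$[\DD_{>0},\DD_{\leq0}]=0$. Repeated use of Lemma~\ref{lem:swap} shows that any
product of the $\cA_i$ is contained in one with weakly decreasing indices, so
\[
\DD_\Z=\DD_{>0}*\DD_{\{0\}}*\DD_{<0}.
\]
We therefore have a bounded $t$-structure on $\DD_\Z$ with heart $\DD_{\{0\}}$.

By (A), it remains to show that $\DD_\Z$ is closed under retracts. Suppose that
$x\oplus y\in\DD_{[-m,m]}$. Then $\DD_\Z$ contains $x\oplus\Sigma x$, the
cofiber of the endomorphism $0\oplus\id_y$. If it contains $x\oplus\Sigma^kx$,
then it contains $x\oplus\Sigma^{k+2}x$, the cofiber of the composite
\[
\Sigma^k(x\oplus\Sigma x)\to\Sigma^kx\to x\oplus\Sigma^kx
\]
of the projection and the inclusion. So it contains $e=x\oplus\Sigma^kx$ for
some $k>2m$. Since $\Sigma^kx$ is a retract of an object of $\DD_{>m}$, we have
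\[
[x,z]\cong[e,z]\cong[\tau_{\leq m}e,z]
\]
naturally in retracts $z$ of objects of $\DD_{\leq m}$. Both $x$ and
$\tau_{\leq m}e$ are such retracts, so the Yoneda lemma gives
$x\simeq\tau_{\leq m}e\in\DD_\Z$.
\end{proof}

Any $t$-structure making $F$ $t$-exact has $\DD_{\geq0}$ and $\DD_{\leq0}$
inside its two halves, and so equals this one. In particular we have recovered
the $t$-structure of \cite{BL}.

\subsection{Shifting}

We need a form of (B) which is preserved by extensions; it corresponds to
condition (B$'$) in \cite{BL}. For an exact functor $G$, put
\[
M_G(x,y)=\cof\bigl(\map(x,y)\to\map(Gx,Gy)\bigr).
\]

\begin{lem}\label{lem:B}
An exact functor $G$ out of a category with a $t$-structure satisfies
\textup{(B)} if and only if $M_G(a,b)$ is concentrated in negative degrees for
all $a,b$ in the heart.
\end{lem}

\begin{proof}
The condition on $M_G$ says that $\pi_k\map(a,b)\to\pi_k\map(Ga,Gb)$ is
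bijective for $k\geq0$, which is (B), and injective for $k=-1$. To see that (B)
implies this injectivity, let $u:a\to\Sigma b$ have fiber $p:e\to a$, and note
that $e$ lies in the heart. If $Gu=0$, then $Gp$ has a section. By (B) so does
$p$, and therefore $u=0$.
\end{proof}

\begin{cnstr}\label{cnstr}
Let $\Fil(\DD)$ be the category of sequences $d_0\to d_1\to\cdots$ in $\DD$ in
which almost all maps are equivalences. Put $d_{-1}=0$ and
$\gr_id=\cof(d_{i-1}\to d_i)$. Let $\Gr(\DD)$ be the category of families of
objects of $\DD$, indexed by $i\geq0$, almost all of which are zero. Define the
stable category
\[
\Fil(F)=\Fil(\DD)\times_{\Gr(\DD)}\Gr(\CC).
\]
An object $X$ of $\Fil(F)$ consists of a sequence $d$, objects $c_i\in\CC$ and
equivalences $\gr_id\simeq Fc_i$. We write $UX\in\DD$ for the eventual value of
$d$. Note that $\Fil(\id_\CC)\simeq\Fil(\CC)$, and let
$J:\Fil(\CC)\to\Fil(F)$ be the functor $y\mapsto(Fy,\gr y)$.

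Let $\CC'\subseteq\Fil(\CC)$ consist of the sequences which are eventually
zero. Termwise truncation is a bounded $t$-structure on $\CC'$. Let
$\DD'\subseteq\Fil(F)$ be the thick subcategory generated by $J(\CC')$, and let
$F'$ be the restriction of $J$. We obtain a commutative diagram whose rows
compose to zero:
\begin{equation}\label{eq:rows}
\begin{tikzcd}
\CC'\ar[r,hook]\ar[d,"F'"] & \Fil(\CC)\ar[r,"U"]\ar[d,"J"] & \CC\ar[d,"F"]\\
\DD'\ar[r,hook] & \Fil(F)\ar[r,"U"] & \DD.
\end{tikzcd}
\end{equation}
\end{cnstr}

For $c\in\CC$, let $c(i)\in\Fil(\CC)$ be the sequence which is zero before
position $i$ and constant at $c$ from there on. There is a cofiber sequence
\[
c(i+1)\to c(i)\to\delta_ic,
\]
where $\delta_ic\in\CC'$ is $c$ in position $i$ and zero elsewhere. A map of
sequences $(Fc)(i)\to d$ is the same as a map $Fc\to d_i$, and $\gr c(i)$ is
$c$ placed in position $i$. So for $X\in\Fil(F)$ as above we have a pullback
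square
\begin{equation}\label{eq:key}
\begin{tikzcd}
\map(Jc(i),X)\ar[r]\ar[d] & \map_\CC(c,c_i)\ar[d]\\
\map_\DD(Fc,d_i)\ar[r] & \map_\DD(Fc,\gr_id),
\end{tikzcd}
\end{equation}
whose rows have fiber $\map_\DD(Fc,d_{i-1})$.

\begin{prop}\label{prop:shift}
In diagram \eqref{eq:rows}:
\begin{enumerate}
\item $\Fil(\CC)$ and $\Fil(F)$ are increasing unions of stable subcategories,
each with a finite chain of thick subcategories whose successive quotients are
$\CC$. The functor $J$ respects these chains and induces the identity on the
quotients.
\item $U$ induces equivalences $\Fil(\CC)/\CC'\simeq\CC$ and
$\Fil(F)/\DD'\simeq\DD$.
\item $F'$ is unipotent.
\end{enumerate}
\end{prop}

\begin{proof}
The top row is the case $F=\id_\CC$ of the bottom row, so in (1) and (2) we
treat only the bottom row.

(1) Let $\EE_{i,n}\subseteq\Fil(F)$ consist of the objects with $c_j=0$ unless
$i\leq j\leq n$. Then $\Fil(F)=\bigcup_n\EE_{0,n}$, and we take the chains
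$0=\EE_{n+1,n}\subseteq\dots\subseteq\EE_{0,n}$. If $i\leq n$ and
$X\in\EE_{i,n}$, then $d_{i-1}=0$, so the top row of \eqref{eq:key} is an
equivalence. Hence the functor $\EE_{i,n}\to\CC$ sending $X$ to $c_i$ has the
fully faithful left adjoint $c\mapsto Jc(i)$. It is therefore the Verdier
quotient by its kernel, which is $\EE_{i+1,n}$. All of this is compatible with
$J$. Since the cofiber of the counit lies in $\EE_{i+1,n}$, we also see that
the objects $Jc(i)$ generate $\Fil(F)$ under extensions.

(2) For fixed $X$ and large $i$, the right column of \eqref{eq:key} is zero and
$d_i\simeq UX$. So $U$ induces a bijection
\[
\colim_i\,[Jc(i),X]\xrightarrow{\ \cong\ }[Fc,UX].
\]
Replace $X$ by $X'$ and take the colimit over all $X\to X'$ with cofiber in
$\DD'$. The right side does not change. The left side becomes
$\colim_i\,[Jc(i),X]_{\Fil(F)/\DD'}$, and here the transition maps are
bijections because $J\delta_ic\in\DD'$. Thus $\Fil(F)/\DD'\to\DD$ is bijective
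on homotopy classes of maps out of every $Jc(i)$. These objects are closed
under shifts and generate, so the functor is fully faithful. Its essential
image is then a stable subcategory containing $F(\CC)$, which is all of $\DD$
by Proposition~\ref{prop:t}.

(3) Condition (A) is the definition of $\DD'$. For (B), let $y\in\Fil(\CC)$.
The functor $J$ maps the square \eqref{eq:key} for $\id_\CC$ and $y$ to the
square for $F$ and $Jy$, giving a map of fiber sequences
\[
\begin{tikzcd}
\map_\CC(c,y_{i-1})\ar[r]\ar[d,"F"] & \map(c(i),y)\ar[r]\ar[d,"J"]
  & \map_\CC(c,\gr_iy)\ar[d,equal]\\
\map_\DD(Fc,Fy_{i-1})\ar[r] & \map(Jc(i),Jy)\ar[r] & \map_\CC(c,\gr_iy).
\end{tikzcd}
\]
Hence $M_J(c(i),y)\simeq M_F(c,y_{i-1})$, and there is a fiber sequence
\[
M_J(\delta_ic,y)\to M_F(c,y_{i-1})\to M_F(c,y_i).
\]
If $c\in\CC^\heart$ and $y\in(\CC')^\heart$, the last two terms are
concentrated in negative degrees by Lemma~\ref{lem:B}, so the first is too.
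Every $x\in(\CC')^\heart$ is an iterated extension of finitely many objects
$\delta_ix_i$ with $x_i\in\CC^\heart$. So $M_{F'}(x,y)=M_J(x,y)$ is
concentrated in negative degrees, and Lemma~\ref{lem:B} gives (B).
\end{proof}

So far $K$-theory has not appeared. To finish we recall the two foundational
results that we use.

\begin{thm}[Localization, \cite{Wal,HLS}]\label{thm:loc}
On small stable categories, $K$ preserves filtered colimits. If
$\NN\subseteq\EE$ is thick, then $K(\NN)\to K(\EE)\to K(\EE/\NN)$ is a cofiber
sequence of spectra.
\end{thm}

\begin{thm}[{\cite[Theorem 1.11.7]{TT}, \cite[Corollary 7.4.12]{BCKW}}]
\label{thm:Db}
For a small abelian category $\cA$, the map $K(\cA)\to K(D^b(\cA))$ is an
equivalence. If $\cA$ is the heart of a $t$-structure on a stable category
$\EE$, then the inclusion $\cA\to\EE$ extends to an exact functor
$D^b(\cA)\to\EE$.
\end{thm}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
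The $t$-structure is given by Proposition~\ref{prop:t}.

Combine Proposition~\ref{prop:shift} with Theorem~\ref{thm:loc}. By (1), $K(J)$
is an equivalence. By (2), $K$ takes the rows of \eqref{eq:rows} to cofiber
sequences. Therefore
\[
\cof K(F)\simeq\Sigma\cof K(F').
\]
By (3) we may iterate, which gives $\cof K(F)\simeq\Sigma^n\cof K(F^{(n)})$ for
every $n$. The cofiber of a map of connective spectra is connective, so
$\cof K(F)=0$. Thus every unipotent functor induces an equivalence on $K$.

This handles the bottom map of the square. It also applies to the functors
$D^b(\CC^\heart)\to\CC$ and $D^b(\DD^\heart)\to\DD$ of Theorem~\ref{thm:Db}.
Indeed, they satisfy (A) because the $t$-structures on $\CC$ and $\DD$ are
bounded, and (B) because hearts are full subcategories. So the vertical maps
are equivalences, and hence so is the top map.

Finally, $K_{-1}$ vanishes on every category with a bounded $t$-structure, by
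Proposition~\ref{prop:neg} below.
\end{proof}

\section{Complements}\label{sec:complements}

We first explain how the proof ends if the theorems of Quillen and Barwick are
taken for granted. We then recall why $K_{-1}$ vanishes, and specialize to
rings.

\subsection{Using the classical theorems}\label{sec:classical}

Barwick's theorem states that $K(\EE^\heart)\to K(\EE)$ is an equivalence for
any bounded $t$-structure on $\EE$. Quillen's states that $K(\cA)\to K(\cB)$ is
an equivalence if $\cA$ is a full subcategory of an abelian category $\cB$,
closed under finite sums, subobjects and quotients, and every object of $\cB$
has a finite filtration with layers in $\cA$. Given these and
Proposition~\ref{prop:t}, the square in Theorem~\ref{thm:main} consists of
equivalences as soon as $\cA_0\subseteq\DD^\heart$ is closed under quotients
and subobjects.

As $F$ is exact and full on hearts, kernels and cokernels of maps in $\cA_0$
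lie in $\cA_0$. Let $d\to a$ be a map in $\DD^\heart$ with $a\in\cA_0$, and let
$a'\in\cA_0$ be the first layer of a filtration of $d$. Then
\[
\coker(d\to a)=\coker\bigl(d/a'\to\coker(a'\to a)\bigr),
\]
which lies in $\cA_0$ by induction on the number of layers. This gives closure
under quotients, and a subobject of $a$ is the kernel of the map to its
quotient.

\subsection{The group \texorpdfstring{$K_{-1}$}{K(-1)}}

The argument below is that of Antieau, Gepner and Heller, who adapted it from
Schlichting \cite{Sch}. It uses that $K^{\nc}$ takes Verdier quotients to
cofiber sequences, and that $K^{\nc}_0=K_0$ on idempotent complete categories
\cite[Section 9]{BGT}.

\begin{prop}[{\cite[Theorem 2.35]{AGH}}]\label{prop:neg}
If a small stable category $\CC$ has a bounded $t$-structure, then
$K_{-1}(\CC)=0$.
\end{prop}

\begin{proof}
Extending the truncation functors by filtered colimits gives a $t$-structure on
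$\Ind(\CC)$ \cite[Proposition 2.13]{AGH}. Let $\TT\subseteq\Ind(\CC)$ consist
of the $\omega_1$-compact objects whose homotopy objects all lie in
$\CC^\heart$. It is small, stable, idempotent complete and closed under
truncation. Let $\TT^+$ and $\TT^-$ be its subcategories of objects bounded
below and bounded above, so that $\TT^+\cap\TT^-=\CC$.

The functor $S=\bigoplus_{n\geq0}\Sigma^{\pm2n}$ preserves $\TT^\pm$ and
satisfies $S\simeq\id\oplus\Sigma^{\pm2}S$. Since $\Sigma^2$ acts as the
identity on $K$-groups, $K^{\nc}(\TT^\pm)=0$. The functor
$\TT^+/\CC\to\TT/\TT^-$ is essentially surjective because $\tau_{\geq0}x\to x$
has cofiber in $\TT^-$. It is fully faithful because any map from an object of
$\TT^+$ to an object $y\in\TT^-$ factors through some $\tau_{\geq n}y\in\CC$.
Hence
\[
K_{-1}(\CC)\cong K^{\nc}_0(\TT^+/\CC)\cong K^{\nc}_0(\TT/\TT^-)\cong K_0(\TT).
\]
The last group is zero, since $[x]=[\tau_{\geq0}x]+[\tau_{<0}x]$ is a sum of
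classes from $\TT^+$ and $\TT^-$.
\end{proof}

\subsection{Coconnective rings}

\begin{proof}[Proof (of Theorem~\ref{thm:ring})]
Put $A=\pi_0R$, the connective cover of $R$. As $A$ is left regular coherent,
an $A$-module is perfect exactly when its homotopy groups are finitely
presented and almost all zero. So the standard $t$-structure restricts to a
bounded one on $\Perf(A)$. The functor $F=R\otimes_A-:\Perf(A)\to\Perf(R)$
satisfies (A) because $FA=R$. For $a,b$ in the heart, adjunction gives
\[
M_F(a,b)\simeq\map_A\bigl(a,(\tau_{\leq-1}R)\otimes_Ab\bigr).
\]
The module $(\tau_{\leq-1}R)\otimes_Ab$ is concentrated in negative degrees by
the hypothesis on tor amplitude. Since $a$ is connective, the same holds for
$M_F(a,b)$. Lemma~\ref{lem:B} gives (B), and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{BCKW}

\bibitem[AGH]{AGH} B.~Antieau, D.~Gepner and J.~Heller,
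\emph{$K$-theoretic obstructions to bounded $t$-structures},
Invent. Math. \textbf{216} (2019).

\bibitem[Bar]{Bar} C.~Barwick,
\emph{On exact $\infty$-categories and the Theorem of the Heart},
Compos. Math. \textbf{151} (2015).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BCKW]{BCKW} U.~Bunke, D.-C.~Cisinski, D.~Kasprowski and C.~Winges,
\emph{Controlled objects in left-exact $\infty$-categories and the Novikov
conjecture}, arXiv:1911.02338. The result cited is Corollary 7.59 in earlier
versions.

\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada,
\emph{A universal characterization of higher algebraic $K$-theory},
Geom. Topol. \textbf{17} (2013).

\bibitem[BL]{BL} R.~Burklund and I.~Levy,
\emph{On the $K$-theory of regular coconnective rings},
Selecta Math. \textbf{29} (2023), arXiv:2112.14723.

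\bibitem[Efi]{Efi} A.~I.~Efimov,
\emph{Theorem of the heart for Weibel's homotopy $K$-theory},
arXiv:2603.08653.

\bibitem[HLS]{HLS} F.~Hebestreit, A.~Lachmann and W.~Steimle,
\emph{The localisation theorem for the $K$-theory of stable
$\infty$-categories}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{154} (2024).

\bibitem[LC]{LC} J.~Le and X.-W.~Chen,
\emph{Karoubianness of a triangulated category},
J. Algebra \textbf{310} (2007).

\bibitem[MMS]{MMS} E.~Macr\`i, S.~Mehrotra and P.~Stellari,
\emph{Inducing stability conditions}, J. Algebraic Geom. \textbf{18} (2009),
arXiv:0705.3752.

\bibitem[Qui]{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I},
Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem[Rap]{Rap} G.~Raptis, \emph{D\'evissage for Waldhausen $K$-theory},
Ann. K-Theory \textbf{7} (2022), arXiv:1811.09564.

\bibitem[Sch]{Sch} M.~Schlichting,
\emph{Negative $K$-theory of derived categories}, Math. Z. \textbf{253} (2006).

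\bibitem[TT]{TT} R.~W.~Thomason and T.~Trobaugh,
\emph{Higher algebraic $K$-theory of schemes and of derived categories},
The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[Ver]{Ver} J.-L.~Verdier,
\emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes},
Ast\'erisque \textbf{239} (1996).

\bibitem[Wal]{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces},
Lecture Notes in Math. \textbf{1126}, Springer, 1985.

\bibitem[Wei]{Wei} C.~Wei,
\emph{D\'evissage for algebraic $K$-theory of small stable
$\infty$-categories}, arXiv:2601.14626.

\end{thebibliography}

\end{document}
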